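\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\SS{\mathbb{S}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\frI}{\mathrm{I}}
\newcommand{\nor}{\mathbf{n}}
\newcommand{\origin}{\mathbf{o}}
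\newcommand{\sk}[1]{\mathscr{#1}}

\begin{document}

\title{\bfseries Poisson-Laguerre tessellations and the\\ local limits of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near its boundary, the convex hull of a large sample from a ball or from a Gaussian law in $\RR^{d+1}$ is described by a dual Poisson-Laguerre tessellation of $\RR^d$. We prove a converse, without any smoothness, symmetry or moment assumption. Consider a sequence of Poisson point processes in $\RR^{d+1}$ and the points falling into a half-space which contains one point on average. Suppose that after an affine normalization they converge to a non-degenerate limit, uniformly in the direction of the half-space. Then the limit comes either from a rotation invariant process or from the process generating a Poisson-Laguerre tessellation, and all these limits occur. For samples from a fixed distribution only the Poisson-Delaunay, the $\beta$-Delaunay and the Gaussian-Delaunay tessellations and the power-law Poisson polytopes remain. This is a Fisher-Tippett-Gnedenko theorem for convex hulls. As a corollary, the list of high risk limit laws found by Balkema and Embrechts is complete in every dimension.\\

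\noindent {\bf Keywords}. Convergence of types; extreme value theory; high risk scenario; Poisson-Delaunay tessellation; Poisson-Laguerre tessellation; random polytope; scaling limit; skeleton\\
{\bf MSC}. Primary 60D05; 60G70; Secondary 52A22; 60G55
\end{abstract}

\section{Introduction}

Random tessellations and random polytopes are two basic models of stochastic geometry. They are tied together by the lifting to a paraboloid, under which a dual Laguerre tessellation of $\RR^d$ becomes the lower boundary of a convex hull in $\RR^{d+1}$. Through this link the same few tessellations keep appearing as local limits of random polytopes. In this article we explain why, by determining all limits that are the same in every direction.

\paragraph{The model (Poisson-Laguerre tessellation).}
Let $\eta_\Lambda$ be a Poisson point process of weighted points $(v,h)\in\RR^d\times\RR$ with intensity measure $\dd v\,\Lambda(\dd h)$. Assigning each $w\in\RR^d$ to the point which minimizes $\|w-v\|^2+h$ gives the \textit{Poisson-Laguerre tessellation} $\cL(\eta_\Lambda)$, see \cite{LZ08,GW24}. Its dual $\cL^*(\eta_\Lambda)$ is the projection to $\RR^d$ of the convex hull of the lifted points $(v,\|v\|^2+h)$. If $\Lambda$ is a Dirac measure, the dual is the Poisson-Delaunay tessellation. The densities $h^\beta$ on $(0,\infty)$, $(-h)^{-\beta}$ on $(-\infty,0)$ and $e^{h/2}$ on $\RR$ lead to the $\beta$-, the $\beta'$- and the Gaussian-Delaunay tessellations of \cite{GKT1,GKT2}. Gusakova and in Wolde-L\"ubke \cite{GW26} gave sufficient conditions for convergence within this class. They showed in particular that the $\beta$-Delaunay tessellation tends to the Poisson-Delaunay tessellation as $\beta\to-1$.

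\paragraph{Local limits of random polytopes.}
Let $P_n$ be the convex hull of $n$ independent points with law $\mu$ in $\RR^{d+1}$. If $\mu$ is uniform on a ball or on a smooth convex body of positive curvature, or if $\mu$ is Gaussian, then a suitable magnification of the boundary of $P_n$ converges to the hull of a lifted process $\eta_\Lambda$ \cite{SY08,CSY13,CY14,CY15}. For isotropic laws with a power tail the whole polytope converges, and the limit is the convex hull of a Poisson point process with a power-law intensity \cite{DMR87,KMTT19}. Each of these results starts from a model and computes its limit. On the real line much more is known: by the Fisher-Tippett-Gnedenko theorem the limits of the maximum of a sample form a single one-parameter family, whatever the underlying law is.

The corresponding multivariate problem was formulated by Balkema and Embrechts \cite{BE07}. They condition a random vector to lie in a half-space of small probability and ask for the limit laws under affine normalization, where the half-space may move off in any direction. They found a one-parameter family of such \textit{high risk limit laws} and described large parts of their domains of attraction. To the best of our knowledge it has remained open whether other limit laws exist. The difficulty is that there are many further measures with a large affine symmetry group. One of them, the Lebesgue measure on an orthant, does describe $P_n$ for an open set of directions when $\mu$ is uniform on a simplex \cite{CY17}.

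\paragraph{Main results.}
We say that a sequence of finite measures $(\mu_n)$ on $\RR^{d+1}$ has a \textit{cap limit} if its restrictions to half-spaces of mass approximately one converge, after an affine normalization and uniformly in the direction, to a non-degenerate measure (Definition \ref{def:cap}). Nothing else is assumed about $(\mu_n)$.

\smallskip

\textbf{Poisson polytopes:} Theorem \ref{thm:class} determines all cap limits. Up to an affine map they are the restrictions to a half-space of the rotation invariant measures and of the lifted measures $\dd v\,\Lambda(\dd h)$. Thus the paraboloid, and the stationarity of the limit along it, are forced. Theorem \ref{thm:tess} turns this into convergence of skeletons. It identifies the Poisson-Laguerre tessellations as the local limits of Poisson polytopes.

\smallskip

\textbf{Samples from a fixed distribution:} For $\mu_n=n\mu$ we prove in Theorem \ref{thm:iid} that the limit is the Poisson-Delaunay, a $\beta$-Delaunay or the Gaussian-Delaunay tessellation, or a power-law Poisson polytope. The $\beta'$-Delaunay tessellations occur in Theorem \ref{thm:tess}, but never for a fixed distribution. It follows that there are no high risk limit laws besides those of Balkema and Embrechts (Corollary \ref{cor:BE}).

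\smallskip

The proof has three steps. First, the changes of normalization between nearby directions generate an affine group which preserves the limit. The idea of attaching a symmetry group to the limit goes back to \cite{BE07}, and our passage from local to global symmetries is in the spirit of Singer's theorem on locally homogeneous spaces \cite{Sin60}. Second, we look at a direction in which the normalization is most distorted. This maximum principle on the sphere of directions is the key step. It shows that all eigenvalues in the group have modulus one, which rules out the orthant and all its relatives. Third, such a group must preserve an ellipsoid or a paraboloid. A closely related characterization of ellipsoids by parabolic groups is due to Cooper, Long and Tillmann \cite{CLT15}.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes the notation and recalls some classical tools. The results and their applications are stated in Section \ref{sec:results}, and Section \ref{sec:tech} contains the lemmas used to prove them. Theorems \ref{thm:class} and \ref{thm:tess} are proved in Section \ref{sec:proof1} and Theorem \ref{thm:iid} in Section \ref{sec:proof2}. The lemmas are proved in Section \ref{sec:lemmas}.

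\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

Let $d\ge1$. We write $\lambda_d$ for the Lebesgue measure on $\RR^d$, $\kappa_d$ for the volume of the unit ball and $\SS^d$ for the unit sphere of $\RR^{d+1}$. The group of affine bijections of $\RR^{d+1}$ is denoted by $\Aff$. Relative compactness always refers to this group, so it includes a bound on the inverses. The image of a measure $\theta$ under $A\in\Aff$ is $A\theta$. A non-zero measure is \textit{full} if it is not concentrated on a hyperplane.

The \textit{normal} of the half-space $\{x\colon\langle u,x\rangle\ge t\}$, $u\in\SS^d$, is $u$. We fix
\[
e:=(0,\dots,0,-1),\qquad H_0:=\{x\colon\langle e,x\rangle\ge0\},\qquad H^\circ:=\inter H_0 .
\]
For $A\in\Aff$ put $H_A:=A^{-1}H_0$ and let $\nor(A)$ be the normal of $H_A$. If $L$ is the linear part of $A$, then $\nor(A)=L^\top e/\|L^\top e\|$. Note that $\nor(A'A^{-1})$ is the normal of $AH_{A'}$.

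\subsection{Laguerre tessellations and convex hulls}\label{sec:laguerre}

Each point of $\RR^{d+1}$ has a unique representation $[v,h]:=(v,\|v\|^2+h)$. For $w\in\RR^d$ the power $\pow(w,[v,h]):=\|w-v\|^2+h$ is an affine function of $x=[v,h]$. Hence
\[
H(w,t):=\{x\in\RR^{d+1}\colon\pow(w,x)\le t\}
\]
is a half-space. Its normal is proportional to $(2w,-1)$, and $H(\origin,0)=H_0$. If $w=\sum_ip_iw_i$ is a convex combination with $\|w_i-w\|\le\delta$, then $\sum_ip_i\pow(w_i,x)\le\pow(w,x)+\delta^2$, so that
\begin{equation}\label{eq:cover}
H(w,t)\subset\bigcup_iH(w_i,t+\delta^2).
\end{equation}
The maps $[v,h]\mapsto[\lambda Sv+a,\lambda^2h+c]$, with $\lambda>0$ and $S$ orthogonal, are affine. We call them \textit{parabolic similarities}, and \textit{parabolic motions} if $\lambda=1$ and $c=0$.

For a countable set $\xi\subset\RR^{d+1}$ the Laguerre diagram $\cL(\xi)$ consists of those sets
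\[
\{w\in\RR^d\colon\pow(w,x)\le\pow(w,x')\text{ for all }x'\in\xi\},\qquad x\in\xi,
\]
which have interior points. The dual diagram $\cL^*(\xi)$ consists of the $d$-dimensional projections to $\RR^d$ of the sets $\conv(\xi\cap H(w,t))$, where $H(w,t)$ has no point of $\xi$ in its interior. So $\cL^*(\xi)$ shows the lower facets of $\conv\xi$, and $\cL(\xi)$ is a section of its normal fan. The skeletons, that is, the unions of the cell boundaries, are denoted by $\sk{L}(\xi)$ and $\sk{L}^*(\xi)$. As in \cite{GW26}, we consider their weak convergence as random closed sets in the Fell topology.

A \textit{height measure} on $(-\infty,b)$, $b\le\infty$, is a non-zero Borel measure $\Lambda$ with
\[
M_\Lambda(t):=\kappa_d\int_{(-\infty,t)}(t-h)^{d/2}\,\Lambda(\dd h)<\infty\qquad\text{for all }t<b .
\]
The function $M_\Lambda$ is continuous, tends to $0$ at $-\infty$ and is strictly increasing where it is positive. Let $\rho_\Lambda$ be the image of $\lambda_d\otimes\Lambda$ under $(v,h)\mapsto[v,h]$. It vanishes on hyperplanes and satisfies $\rho_\Lambda(H(w,t))=M_\Lambda(t)$. From now on $\eta_\Lambda$ is a Poisson point process with intensity measure $\rho_\Lambda$.

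We call $\Lambda$ \textit{covering} if almost surely every $w\in\RR^d$ has power less than $b$ with respect to some point of $\eta_\Lambda$. This is automatic for $b=\infty$ and also holds for the $\beta'$-models \cite{GKT1}. In the covering case the minimal power is bounded on each ball by some $t<b$, so by \eqref{eq:cover} only finitely many points compete there. Moreover, the points are almost surely in general position. Hence $\cL(\eta_\Lambda)$ is a normal tessellation and $\cL^*(\eta_\Lambda)$ is a simplicial one, see \cite{Sch93} and \cite[Section 3.1]{GW24}.

\subsection{Classical tools}\label{sec:tools}

\paragraph{Convergence of types \cite{Bil66}.} Let $\theta_n\to\theta$ and $g_n\theta_n\to\theta'$ weakly, where $\theta,\theta'$ are full finite measures and $g_n\in\Aff$. Then $(g_n)$ is relatively compact and each limit point $g$ satisfies $g\theta=\theta'$.

\paragraph{The J\"orgens-Calabi-Pogorelov theorem.} A convex function on $\RR^d$ whose Monge-Amp\`ere measure is a positive multiple of $\lambda_d$ is a quadratic polynomial. See \cite{CL03} for this version, in which no smoothness is assumed. The case $d=1$ is trivial.

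\paragraph{Invariant measures.} If a Lie group with countably many components acts transitively on a manifold, then an invariant Radon measure is unique up to a constant factor.

\paragraph{Fractional integrals.} Let $\Lambda$ be a measure which is finite on $(-\infty,t)$ for all $t<b$. For $a>0$ put $(\frI^a\Lambda)(t):=\Gamma(a)^{-1}\int_{(-\infty,t)}(t-h)^{a-1}\Lambda(\dd h)$. Tonelli's theorem gives $\frI^a\frI^{a'}=\frI^{a+a'}$. If $2a\in\NN$ and $\frI^a\Lambda$ is finite almost everywhere on $(-\infty,b)$, then it determines $\Lambda$ there. Indeed, we may differentiate until the order is $1$ or $1/2$, and in the second case apply $\frI^{1/2}$. In particular $M_\Lambda=\pi^{d/2}\,\frI^{d/2+1}\Lambda$ determines $\Lambda$.

\section{Limit theorems for random polytopes}\label{sec:results}

\subsection{Cap limits}

\begin{definition}\label{def:cap}
A probability measure $\nu$ on $H_0$ is \textit{non-degenerate} if it is full and $\nu(\bd H_0)=0$. Such a measure is a \textit{cap limit} of a sequence $(\mu_n)_{n\in\NN}$ of finite Borel measures on $\RR^{d+1}$ if for every sequence $(u_n)$ in $\SS^d$ there are $A_n\in\Aff$ with $\nor(A_n)=u_n$ and
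\[
(A_n\mu_n)|_{H_0}\longrightarrow\nu\qquad\text{weakly as }n\to\infty .
\]
\end{definition}

Let $\eta_n$ be a Poisson point process with intensity measure $\mu_n$. The convergence above says that the points of $\eta_n$ in the half-space $H_{A_n}$, normalized by $A_n$, converge in distribution to a Poisson point process with intensity measure $\nu$. The same holds for a sample of size $n$ from a law $\mu$ if $\mu_n=n\mu$. So the definition asks that the outermost points of the random polytope look the same from all directions.

\subsection{Local limits of Poisson polytopes}

The following classification is the main result of the article.

\begin{theorem}\label{thm:class}
A non-degenerate probability measure $\nu$ on $H_0$ is a cap limit of some sequence of finite measures if and only if $B\nu=\rho|_{H_0}$ for some $B\in\Aff$ with $BH_0=H_0$ and a measure $\rho$ of one of the following two types:
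\begin{enumerate}
\item[\rm(L)] $\rho=\rho_\Lambda$ for a height measure $\Lambda$ on $(-\infty,0)$;
\item[\rm(S)] $\rho$ is invariant under all rotations about a point $-re$, where $r\in\RR$.
\end{enumerate}
\end{theorem}

In type (S) a single affine normalization serves all directions, so the boundary of the polytope is not magnified. To see a whole tessellation in type (L) we use half-spaces of arbitrarily large mass.

\begin{theorem}\label{thm:tess}
Suppose that $(\mu_n/s)_{n\in\NN}$ has a cap limit for every $s\in\NN$. Then either all these limits are of type {\rm(S)}, or there is a height measure $\Lambda$ on some interval $(-\infty,b)$, with $M_\Lambda(b-)=\infty$, which has the following property. For every sequence $(u_n)$ in $\SS^d$ there are $A_n\in\Aff$ with $\nor(A_n)=u_n$ and
\begin{equation}\label{eq:full}
(A_n\mu_n)|_{H(w,t)}\longrightarrow\rho_\Lambda|_{H(w,t)}\qquad\text{weakly, for all }w\in\RR^d,\ t<b .
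\end{equation}
If $\Lambda$ is covering, then $\sk{L}(A_n\eta_n)$ and $\sk{L}^*(A_n\eta_n)$ converge weakly to $\sk{L}(\eta_\Lambda)$ and $\sk{L}^*(\eta_\Lambda)$, respectively. Every height measure with $M_\Lambda(b-)=\infty$ occurs in this way.
\end{theorem}

\subsection{Samples from a fixed distribution}

Let $\xi_n$ be a set of $n$ independent random points with law $\mu$, and let $P_n=\conv\xi_n$.

\begin{theorem}\label{thm:iid}
Let $\mu$ be a probability measure on $\RR^{d+1}$ such that $(n\mu)_{n\in\NN}$ has a cap limit $\nu$. Then $\nu$ is an affine image of the restriction to a half-space of one of the following measures $\rho$:
\begin{enumerate}
\item[\rm(i)] $\rho_\Lambda$ with $\Lambda(\dd h)=h^\beta\,\dd h$ on $(0,\infty)$ for some $\beta>-1$, or with $\Lambda=\delta_0$ (we then put $\beta=-1$);
\item[\rm(ii)] $\rho_\Lambda$ with $\Lambda(\dd h)=e^{h/2}\,\dd h$ on $\RR$;
\item[\rm(iii)] $\|x\|^{-d-1-\alpha}\,\dd x$ for some $\alpha>0$.
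\end{enumerate}
Moreover, for every sequence $(u_n)$ in $\SS^d$ there are $A_n\in\Aff$ with $\nor(A_n)=u_n$ such that the following holds. In cases {\rm(i)} and {\rm(ii)}, $\sk{L}(A_n\xi_n)$ and $\sk{L}^*(A_n\xi_n)$ converge weakly to $\sk{L}(\eta_\Lambda)$ and $\sk{L}^*(\eta_\Lambda)$. In case {\rm(iii)}, $A_nP_n$ converges in distribution, with respect to the Hausdorff metric, to the convex hull of a Poisson point process with intensity measure $\rho$.
\end{theorem}

\begin{remark}
It is well known that all these limits occur \cite{BE07,CY15,KMTT19}. One may take the density proportional to $(1-\|x\|^2)^\beta$ in the unit ball, the uniform law on $\SS^d$, the standard Gaussian law, and the density proportional to $(1+\|x\|^2)^{-(d+1+\alpha)/2}$. The limit is determined by the extreme value index $\gamma$ of any one-dimensional marginal of $\mu$. It equals $-1/(\beta+1+d/2)$ in case (i), $0$ in case (ii) and $1/\alpha$ in case (iii). So the limits form one family indexed by $\gamma\ge-2/d$, with the Poisson-Delaunay tessellation at its end point.
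\end{remark}

\begin{remark}
It is not enough to assume Definition \ref{def:cap} for an open set of directions, as the uniform law on a simplex shows. We also note that Theorem \ref{thm:iid} determines the possible limits, but not their domains of attraction.
\end{remark}

\subsection{Applications}

\paragraph{High risk limit laws.} For a closed half-space $H$ with $\mu(H)>0$ let $\mu^H$ be the conditional law $\mu(\,\cdot\cap H)/\mu(H)$. We impose the regularity conditions that $\mu(H)=0$ whenever $\mu(\inter H)=0$, and that $\mu(\bd H)/\mu(H)\to0$ as $0<\mu(H)\to0$.

\begin{corollary}\label{cor:BE}
Let $\mu$ satisfy these conditions and let $\nu$ be a full probability measure. Suppose that for all half-spaces $H_n$ with $0<\mu(H_n)\to0$ there are $A_n\in\Aff$ with $A_nH_n=H_0$ and $A_n\mu^{H_n}\to\nu$ weakly. Then $\nu$ is an affine image of a law on $\RR^d\times\RR_+$ with density proportional to one of
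\[
(1-y-\|v\|^2)_+^{\beta},\quad\beta>-1;\qquad e^{-y-\|v\|^2};\qquad\big((1+y)^2+\|v\|^2\big)^{-\frac{d+1+\alpha}{2}},\quad\alpha>0;
\]
or of the law of $(V,1-\|V\|^2)$, where $V$ is uniform in the unit ball of $\RR^d$.
\end{corollary}

\begin{proof}
These are the laws in Theorem \ref{thm:iid}, so it suffices to show that $\nu$ is a cap limit of $(n\mu)$. Let $H_n$ have normal $u_n$ and satisfy $\mu(\inter H_n)\le1/n\le\mu(H_n)$. If $\mu(H_n)$ did not tend to $0$, a subsequence of $(H_n)$ would converge to a half-space $H$ with $\mu(\inter H)=0<\mu(H)$, which is excluded. The second regularity condition now gives $n\mu(H_n)\to1$, whence $(A_n(n\mu))|_{H_0}\to\nu$.

It remains to see that $p:=\nu(\bd H_0)$ vanishes. We have $p<1$, since $\nu$ is full. Suppose that $p>0$, and define $H_n'\subset H_n$ in the same way with $(1-p/2)/n$ in place of $1/n$. Then $A_nH_n'=\{\langle e,x\rangle\ge t_n\}$ with $t_n\to0$. Under $\mu^{H_n'}$ the law of $\langle e,A_nx\rangle-t_n$ therefore converges to a non-constant limit with mass $p/(2-p)$ at $0$. By assumption a dilate of this law converges to the law of $\langle e,x\rangle$ under $\nu$, which has mass $p$ at $0$. Convergence of types on the line gives $p/(2-p)=p$, a contradiction.
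\end{proof}

\paragraph{Caps of convex bodies.} The classification has content even for a constant sequence.

\begin{corollary}
Let $D\subset\RR^{d+1}$ be a convex body and $0<\delta<\lambda_{d+1}(D)$. If any two caps of $D$ with volume $\delta$ can be mapped onto each other, base to base, by an affine map, then $D$ is an ellipsoid.
\end{corollary}

\begin{proof}
The constant sequence $\mu_n=\delta^{-1}\lambda_{d+1}|_D$ has a cap limit, and $A_n$ can be taken constant for a constant direction. By Proposition \ref{prop:main} below, an affine image of this finite measure equals $\rho$ on the set $O$. Since $\rho_\Lambda$ is infinite, we are in type (S). So an affine image of $D$ has a non-empty rotation invariant part outside a ball, and is therefore a ball.
\end{proof}

\section{Technical preparations}\label{sec:tech}

We state four lemmas here and prove them in Section \ref{sec:lemmas}.

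\subsection{Frames and partial symmetries}

Let $\nu$ be a cap limit of $(\mu_n)$. For $A\in\Aff$ let $\Delta_n(A)$ be the bounded Lipschitz distance between $(A\mu_n)|_{H_0}$ and $\nu$. A \textit{frame} is a sequence $(A_n)_{n\in I}$ in $\Aff$, indexed by an infinite set $I\subset\NN$, with $\Delta_n(A_n)\to0$. Since the sequence $(u_n)$ in Definition \ref{def:cap} is arbitrary, we can fix maps $A_n(u)$, $u\in\SS^d$, with
\[
\nor(A_n(u))=u,\qquad\lim_{n\to\infty}\,\sup_{u\in\SS^d}\Delta_n(A_n(u))=0 .
\]
No continuity or measurability in $u$ is needed. We further define
\[
K:=\{g\in\Aff\colon g\nu=\nu,\ gH_0=H_0\},\qquad\cS:=\{g\in\Aff\colon g\nu=\nu\text{ on }H^\circ\cap gH^\circ\}.
\]
By convergence of types $K$ is a compact group. Hence $(k_nA_n)$ is a frame whenever $(A_n)$ is a frame and $k_n\in K$. The set $\cS$ of \textit{partial symmetries} is closed under inversion, but it need not be a group.

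\begin{lemma}\label{lm:frames}
There is a compact set $C\subset\Aff$ such that the following assertions hold for all frames $(A_n)$ and $(A_n')$ with a common index set.
\begin{enumerate}
\item If $A_n'A_n^{-1}\to g\in\Aff$, then $g\in\cS$.
\item If $g\in\cS$ and $\nor(g)=e$, then $g\in K$ and $\langle e,gx\rangle=\langle e,x\rangle$ for all $x$.
\item If $\nor(A_n'A_n^{-1})\to e$, then $A_n'A_n^{-1}\in C$ for large $n$, and all limit points of this sequence lie in $K$.
\item For every large $n$ the set $\{A_n(u)\colon u\in\SS^d\}$ is relatively compact.
\end{enumerate}
\end{lemma}

The next lemma says that a small partial symmetry is determined, up to $K$, by the way it tilts $H_0$.

\begin{lemma}\label{lm:unique}
There is a neighbourhood $N_1$ of the identity in $\Aff$ such that $g'g^{-1}\in K$ for all $g,g'\in\cS\cap N_1$ with $\nor(g)=\nor(g')$.
\end{lemma}

\subsection{Groups preserving a convex set}

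The group $\Aff$ acts on half-spaces, and hence on their normals. We write this action as $g\cdot u$, so that $\nor(g)=g^{-1}\cdot e$. By the eigenvalues of $g$ we mean those of its linear part.

\begin{lemma}\label{lm:quadric}
Let $G$ be a closed subgroup of $\Aff$ in which all eigenvalues of all elements have modulus one. Assume that the orbit $G\cdot e$ is a neighbourhood of $e$ in $\SS^d$. Assume also that $G$ preserves a closed convex set $F$ which has interior points and on which $\langle e,\cdot\rangle$ is bounded above. Then, after an affine change of coordinates, one of the following holds:
\begin{enumerate}
\item $F=\{[v,h]\colon h\ge0\}$, and $G$ is a group of parabolic motions acting transitively on $\bd F$;
\item $F$ is a ball, and $G$ is a group of isometries acting transitively on $\bd F$.
\end{enumerate}
\end{lemma}

\subsection{From point processes to skeletons}

\begin{lemma}\label{lm:skeleton}
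Suppose that \eqref{eq:full} holds with a covering height measure $\Lambda$. Let $\zeta_n$ be a Poisson point process with intensity measure $A_n\mu_n$ or, if $\mu_n=n\mu$, a sample of size $n$ from $A_n\mu$. Then $\sk{L}(\zeta_n)$ and $\sk{L}^*(\zeta_n)$ converge weakly to $\sk{L}(\eta_\Lambda)$ and $\sk{L}^*(\eta_\Lambda)$, respectively.
\end{lemma}

\section{Proof of Theorem \ref{thm:class} and Theorem \ref{thm:tess}}\label{sec:proof1}

We first prove a more detailed form of the necessity part of Theorem \ref{thm:class}. Call $g\in\Aff$ \textit{admissible} if for every frame $(A_n)$ there are, along a subsequence, maps $g_n\to g$ such that $(g_nA_n)$ is a frame. Products of admissible maps are admissible. By a diagonal argument, so are their limits in $\Aff$.

\begin{proposition}\label{prop:main}
Let $\nu$ be a cap limit of $(\mu_n)$. After replacing $\nu$ by $B\nu$ for a suitable $B\in\Aff$ with $BH_0=H_0$, there are a group $G$ of admissible maps and a $G$-invariant measure $\rho$ on $O:=\bigcup_{g\in G}gH^\circ$, with $\rho|_{H_0}=\nu$, such that one of the following holds:
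\begin{enumerate}
\item[\rm(L)] $G$ consists of parabolic motions and is transitive on $\{[v,0]\colon v\in\RR^d\}$, the set $O$ equals $\{[v,h]\colon h<0\}$, and $\rho=\rho_\Lambda$;
\item[\rm(S)] $G$ consists of isometries fixing a point $-re$ and is transitive on the spheres about it, the set $O$ equals $\{x\colon\|x+re\|>r\}$, and $\rho$ is invariant under rotations about $-re$.
\end{enumerate}
For every frame $(A_n)$ we have $A_n\mu_n\to\rho$ vaguely on $O$. Moreover,
\begin{equation}\label{eq:subhalf}
(A_n\mu_n)|_H\longrightarrow\rho|_H\quad\text{weakly}
\end{equation}
for every half-space $H=g^{-1}\{x\colon\langle e,x\rangle\ge t\}$ with $g\in G$, $t>0$ and $\rho(\bd H)=0$.
\end{proposition}

\begin{proof}
\textbf{Tilting a frame:} Let $N$ be a compact neighbourhood of the identity. We claim that there is $\tau(N)>0$ with the following property. For every frame $(A_n)$ and every $w\in\SS^d$ with $\|w-e\|\le\tau(N)$ there are $g_n\in N$, for all large $n$, such that $\nor(g_n)=w$ and $(g_nA_n)$ is a frame.

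Let $A_n'$ be the map $A_n(u)$ for which $\nor(A_n'A_n^{-1})=w$. It suffices to show that $A_n'A_n^{-1}\in KN$ for large $n$. Indeed, if $A_n'A_n^{-1}=k_ng_n$ with $k_n\in K$ and $g_n\in N$, then $\nor(g_n)=w$ and $(g_nA_n)=(k_n^{-1}A_n')$ is a frame. Suppose that no $\tau(N)$ works. Then there are $w_j\to e$ and frames $(A^j_n)$ such that the inclusion fails for infinitely many $n$. Choose such indices $n_1<n_2<\dots$ with $\Delta_{n_j}(A^j_{n_j})\le1/j$. This gives two frames indexed by $\{n_j\}$ which contradict part 3 of Lemma \ref{lm:frames}, because $KN$ is a neighbourhood of $K$.

\medskip

\textbf{Construction of the group:} Fix a compact neighbourhood $N\subset N_1$ of the identity, with $N_1$ from Lemma \ref{lm:unique}. Let $N_0\subset N$ be a symmetric neighbourhood on which $\|\nor(g)-e\|\le\tau(N)$. Then every $g\in\cS\cap N_0$ is admissible. Indeed, given a frame $(A_n)$, the first step with $w=\nor(g)$ gives a frame $(g_nA_n)$, and along a subsequence $g_n\to g'\in N$. We have $\nor(g')=\nor(g)$, and $g'\in\cS$ by Lemma \ref{lm:frames}. By Lemma \ref{lm:unique}, $g=kg'$ with $k\in K$. Thus $kg_n\to g$ and $(kg_nA_n)$ is a frame.

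Let $G$ be the closure of the group generated by the symmetric set $\cS\cap N_0$. All its elements are admissible. Applying the first step to a compact neighbourhood contained in $N_0$, we see that the normals $\nor(g)$, $g\in\cS\cap N_0$, cover a neighbourhood of $e$. So $G\cdot e$ is a neighbourhood of $e$.

\medskip

\textbf{The maximum principle:} We show that all eigenvalues in $G$ have modulus one. Let $m=d+1$ and $c\in(0,\infty)^m$. For $A\in\Aff$ with linear part $L$ define
\[
\Phi(A):=\prod_{k=1}^m\big\|\textstyle\bigwedge^kL\big\|^{c_k},
\]
using the operator norms of the exterior powers. The function $\Phi$ is continuous and submultiplicative. By part 4 of Lemma \ref{lm:frames}, $\sup_u\Phi(A_n(u))$ is finite for large $n$. Choose $A_n$ among the maps $A_n(u)$ such that $\Phi(A_n)$ is at least half of this supremum. Let $L_n$ be its linear part and let $f_1^n,\dots,f_m^n$ be an orthonormal basis of left singular vectors of $L_n$, ordered by decreasing singular values. We pass to a subsequence along which this basis converges to a basis $f_1,\dots,f_m$.

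Let $g\in G$ have linear part $T$. Along a further subsequence, $(g_nA_n)$ is a frame with $g_n\to g$. Let $T_n$ be the linear part of $g_n$ and $u_n=\nor(g_nA_n)$. Part 3 of Lemma \ref{lm:frames} gives $g_nA_n\in C\,A_n(u_n)$ for large $n$, and hence
\[
\Phi(g_nA_n)\le C'\,\Phi(A_n),\qquad C':=2\max_C\Phi .
\]
On the other hand, $\|\bigwedge^k(T_nL_n)\|\ge\|\bigwedge^kL_n\|\,\|T_nf_1^n\wedge\dots\wedge T_nf_k^n\|$. With $\omega_k:=f_1\wedge\dots\wedge f_k$ we obtain in the limit
\begin{equation}\label{eq:max}
\prod_{k=1}^m\big\|(\textstyle\bigwedge^kT)\,\omega_k\big\|^{c_k}\le C'\qquad\text{for all }g\in G .
\end{equation}
The basis $(f_k)$ and the constant $C'$ depend on $c$, but not on $g$.

Now fix $g$. Decompose $\omega_k$ into generalized eigenvectors of $\bigwedge^kT$, grouped by the modulus of the eigenvalue. Let $a_k^+\ge a_k^-$ be the logarithms of the largest and the smallest modulus which occur. Applying \eqref{eq:max} to $g^j$ and letting $j\to\pm\infty$ gives $\sum_kc_ka_k^+\le0\le\sum_kc_ka_k^-$. Hence $a_k^+=a_k^-$ for all $k$ and $\sum_kc_ka_k^+=0$. The vector $(a_1^+,\dots,a_m^+)$ belongs to a finite set depending only on $T$, since $a_k^+$ is the logarithm of the modulus of a product of $k$ eigenvalues of $T$. We choose $c$ orthogonal to no non-zero vector of this set. Then $a_k^\pm=0$ for all $k$.

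For $\varrho>0$ let $E_\varrho$ be the sum of the generalized eigenspaces of $T$ for the eigenvalues of modulus $\varrho$. Suppose that $f_1,\dots,f_{k-1}\in E_1$, and let $f$ be the component of $f_k$ in $E_\varrho$, where $\varrho\ne1$. Then $\omega_{k-1}\wedge f$ is the component of $\omega_k$ of modulus $\varrho$, so it vanishes. Thus $f\in E_1\cap E_\varrho=\{0\}$. By induction all $f_k$ lie in $E_1$, which means that $E_1=\RR^m$.

\medskip

\textbf{The limit measure:} Let $(A_n)$ be a frame and $g\in G$. Every subsequence has a further subsequence along which $(g_nA_n)$ is a frame with $g_n\to g$. Therefore $A_n\mu_n\to g^{-1}\nu$ vaguely on $g^{-1}H^\circ$. Consequently the measures $g\nu$, $g\in G$, agree where the sets $gH^\circ$ overlap. They define a $G$-invariant Radon measure $\rho$ on $O$ with $\rho|_{H_0}=\nu$, and $A_n\mu_n\to\rho$ vaguely on $O$. We extend $\rho$ by zero outside $O$.

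Let $H$ be as in \eqref{eq:subhalf}, let $g_n$ be as above and put $A_n':=A_n(\nor(gA_n))$. Then $\nor(A_n'(g_nA_n)^{-1})\to e$. By Lemma \ref{lm:frames}, along a further subsequence $A_n'A_n^{-1}\to kg$ with $k\in K$. The half-spaces $A_n'A_n^{-1}H$ have normal $e$ and converge to $\{\langle e,x\rangle\ge t\}$, whose boundary is a $\nu$-null set. So the restrictions of $A_n'\mu_n$ to these half-spaces converge weakly to the restriction of $\nu$. Mapping back gives \eqref{eq:subhalf}.

\medskip

\textbf{Identification:} For $p>0$ let $F$ be the complement of the union of all open half-spaces of $\rho$-measure less than $p$. This set is closed, convex and $G$-invariant. Since $\nu(\langle e,x\rangle>t)<p$ for large $t$, the function $\langle e,\cdot\rangle$ is bounded above on $F$. Choose $d+2$ affinely independent points in the support of $\nu$. For small $\delta$, each open half-space which meets the $\delta$-ball about their barycentre contains the $\delta$-ball about one of them. Hence $F$ has interior points if $p$ is small, and Lemma \ref{lm:quadric} applies.

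In its first case, the reference half-space takes the form $H(w,t)$ in the new coordinates, and a parabolic similarity maps it back to $H_0$. Then $O=\{[v,h]\colon h<0\}$. For each relatively compact Borel set $J\subset(-\infty,0)$, the map $D\mapsto\rho(\{[v,h]\colon v\in D,\,h\in J\})$ is a Radon measure on $\RR^d$ which is invariant under a transitive group of motions. So it equals $\Lambda(J)\lambda_d$ for some number $\Lambda(J)$. This defines a height measure $\Lambda$ with $\rho=\rho_\Lambda$. In the second case a rigid motion maps the reference half-space back to $H_0$ and the centre of $F$ to a point $-re$. The same argument on the sphere shows that $\rho$ is rotation invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Necessity is contained in Proposition \ref{prop:main}. For sufficiency we construct rotation invariant measures $\mu_n$, so that only one direction has to be checked.

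In type (S) let $\mu_n$ be the restriction of $\rho$ to $\{\|x+re\|>r+1/n\}$. This set is covered by finitely many rotated copies of $H_0$, so $\mu_n$ is finite. Clearly $\mu_n|_{H_0}\to\rho|_{H_0}$.

For type (L) let, more generally, $\Lambda$ be a height measure on $(-\infty,b)$. Let $\Lambda_n$ be its restriction to $[-n,b_n]$, where $b_n<b$, $b_n\le n$ and $b_n\uparrow b$. With $\omega$ the surface measure on $\SS^d$, let $\mu_n$ be the image of $n^d\omega\otimes\Lambda_n$ under $(\vartheta,h)\mapsto(1-\frac{h}{2n^2})\vartheta$. Put $A_n(x',x_{d+1}):=(nx',2n^2(x_{d+1}+1))$. Write $\varrho=1-\frac{h}{2n^2}\ge\frac12$ and let $\varphi$ be the angle between $\vartheta$ and $e$. Then $A_n(\varrho\vartheta)=(v,y)$ with
\[
\|v\|=n\varrho\sin\varphi,\qquad y=h+2n^2\varrho(1-\cos\varphi).
\]
For fixed $h$, the image of $n^d\omega$, restricted to $\{y\le t\}$, converges weakly to the image of $\lambda_d$ under $v\mapsto[v,h]$, restricted to the same set. Its mass is at most a constant times $(t-h)_+^{d/2}$. Dominated convergence in $h$ gives $(A_n\mu_n)|_{H(\origin,t)}\to\rho_\Lambda|_{H(\origin,t)}$ whenever $t\le b$ and $M_\Lambda(t)<\infty$. The case $t=b=0$ completes the proof.
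\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tess}]
We apply Proposition \ref{prop:main} to $(\mu_n/s)$ for each level $s$ and multiply the limit measure by $s$.

First we show that the same case of the proposition occurs at all levels. Take frames $(A_n)$ and $(A_n')$ for two levels, with the same normals. For small $p>0$, each of the two limit measures has a half-space $\{\langle e,x\rangle\ge t\}$, $t>0$, of mass $p$, with a null boundary and a full restriction. The preimages of these two half-spaces under $A_n$ and $A_n'$ are nested, and their $\mu_n$-masses tend to $p$. By convergence of types $(A_n'A_n^{-1})$ is relatively compact. In case (S), by \eqref{eq:subhalf}, the mass of $A_n\mu_n$ outside some fixed ball stays bounded. In case (L) it tends to infinity for every ball. So the two cases cannot be mixed.

Suppose now that case (L) occurs. After a parabolic similarity, level $s\ge2$ gives a height measure $\Lambda_s$ on $(-\infty,b_s)$ with
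\[
M_{\Lambda_s}(-1)=1/2,\qquad M_{\Lambda_s}(0)=1,\qquad M_{\Lambda_s}(b_s-)=s .
\]
By \eqref{eq:subhalf} there are maps $A_n^s$ with $\nor(A_n^s)=u_n$ for which \eqref{eq:full} holds with $\Lambda_s$ and $b_s$. For $s<s'$ the functions $\langle e,A_n^sx\rangle$ and $\langle e,A_n^{s'}x\rangle$ differ by an increasing affine map of the line. This map tends to the identity, because $M_{\Lambda_s}$ and $M_{\Lambda_{s'}}$ are continuous, strictly increasing where positive, and normalized in the same way. Hence $M_{\Lambda_s}=M_{\Lambda_{s'}}$ on the common domain, and $b_s<b_{s'}$. By Section \ref{sec:tools} the $\Lambda_s$ are restrictions of a single height measure $\Lambda$ on $(-\infty,b)$, where $b=\sup_sb_s$.

Let $A_n:=A_n^{s_n}$, where $s_n\to\infty$ so slowly that \eqref{eq:full} holds for all rational $w$ and $t<b$. By \eqref{eq:cover} it then holds for all $w$ and $t<b$. The convergence of skeletons follows from Lemma \ref{lm:skeleton}. Finally, the construction in the proof of Theorem \ref{thm:class} produces every $\Lambda$ with $M_\Lambda(b-)=\infty$.
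\end{proof}

\section{Proof of Theorem \ref{thm:iid}}\label{sec:proof2}

We work in the coordinates of Proposition \ref{prop:main}, applied to $\mu_n=n\mu$. For $0<p<1$ define the upper quantiles
\[
q(u,p):=\inf\{t\colon\mu(\langle u,x\rangle>t)\le p\},\qquad Q(p):=\inf\{t\colon\nu(\langle e,x\rangle>t)\le p\}.
\]
For $A\in\Aff$ write $\langle e,Ax\rangle=c(A)\langle\nor(A),x\rangle+s(A)$. Here $c(A)>0$ and $s(A)=\langle e,A\origin\rangle$. For every frame and every continuity point $p$ of $Q$ we have
\begin{equation}\label{eq:quant}
c(A_n)\,q(\nor(A_n),p/n)+s(A_n)\longrightarrow Q(p).
\end{equation}

\textbf{The marginal:} This step is the classical one-dimensional argument \cite{BdH74,Pic75}. Let $\ell\ge1$ and $n'=\lfloor\ell n\rfloor$. Let $A_n$ and $A_n'$ have the same normal and satisfy $\Delta_n(A_n)\to0$ and $\Delta_{n'}(A_n')\to0$. We apply \eqref{eq:quant} to both maps and to the quantile of level $p/n'$. As $Q$ is not constant, the limits
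\[
a(\ell)=\lim_{n\to\infty}\frac{c(A_n)}{c(A_n')},\qquad b(\ell)=\lim_{n\to\infty}\Big(s(A_n)-\frac{c(A_n)}{c(A_n')}\,s(A_n')\Big)
\]
exist, and $Q(p/\ell)=a(\ell)Q(p)+b(\ell)$ for all but countably many $p\in(0,1)$. So the non-zero measure $-\dd Q$ is only multiplied by a constant when the variable $p$ is divided by $\ell$. This forces $-\dd Q=\sigma p^{-\gamma-1}\dd p$ with $\sigma>0$ and $\gamma\in\RR$, and $a(\ell)=\ell^\gamma$. The number $b(\ell)$ is the limiting position of the boundary of $A_nH_{A_n'}$, and the $A_n\mu_n$-mass of this half-space tends to $1/\ell$. Hence $b(\ell)=Q(1/\ell)$ for $\ell>1$. Letting $p\uparrow1$ in the functional equation gives $Q(1-)=0$. Altogether,
\begin{equation}\label{eq:GPD}
Q(p)=\sigma\,\frac{p^{-\gamma}-1}{\gamma},\qquad a(\ell)=\ell^\gamma,\qquad b(\ell)=\sigma\,\frac{\ell^\gamma-1}{\gamma},
\end{equation}
with the usual logarithms for $\gamma=0$.

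\medskip

\textbf{The case $\gamma>0$ leads to type (S):} Put $\tilde s(A):=s(A)+\sigma/\gamma$. By \eqref{eq:GPD}, the maps of the previous step satisfy
\begin{equation}\label{eq:tilde}
\tilde s(A_n)-\frac{c(A_n)}{c(A_n')}\,\tilde s(A_n')\longrightarrow0 .
\end{equation}
By part 4 of Lemma \ref{lm:frames}, $S_n:=\sup_u|\tilde s(A_n(u))|$ is finite for large $n$. We use \eqref{eq:tilde} with $\ell=2$ along arbitrary sequences of normals. Since $a(2)=2^\gamma>1$, this gives $S_{2n}\le\vartheta S_n+o(1)$ for some $\vartheta<1$. Thus $S_{2^j}\to0$. Using \eqref{eq:tilde} with $\ell=1$ we conclude that
\begin{equation}\label{eq:origin}
\langle e,A_n\origin\rangle\longrightarrow-\sigma/\gamma\qquad\text{for every frame indexed by powers of two.}
\end{equation}
Fix such a frame and put $z_n:=A_n\origin$. For each $g\in G$, every subsequence has a further subsequence along which $g_n\to g$ and, by \eqref{eq:origin}, $\langle e,g_nz_n\rangle\to-\sigma/\gamma$. If $(z_n)$ were unbounded, a limit direction of it would be orthogonal to all $\nor(g)$, $g\in G$. This is impossible, as these normals fill an open set. So $(z_n)$ has a limit point $z=[v,h]$, and $\langle e,gz\rangle$ does not depend on $g\in G$. In type (L), however, $\langle e,gz\rangle$ takes all the values $-\|v'\|^2-h$, $v'\in\RR^d$. Hence we are in type (S).

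\medskip

\textbf{Type (S):} Take a frame with a constant normal $u$. For $t>0$ the half-space $\{\langle-e,x\rangle\ge2r+t\}$ is an image of $\{\langle e,x\rangle\ge t\}$ under $G$. So \eqref{eq:subhalf} gives $c(A_n)q(-u,p/n)-s(A_n)\to2r+Q(p)$. Adding \eqref{eq:quant} we obtain
\[
c(A_n)\big(q(u,p/n)+q(-u,p/n)\big)\longrightarrow2\big(r+Q(p)\big).
\]
The left-hand side is non-negative for $n\ge2$. Comparing the indices $n$ and $2n$ yields $r+Q(p/2)=2^\gamma(r+Q(p))$, that is, $(2^\gamma-1)r=Q(1/2)>0$. Therefore $\gamma\ne0$ and $r=\sigma/\gamma$. Since $r+Q(p)=rp^{-\gamma}$ is non-negative, we have $\gamma>0$.

We move the centre to the origin and put $\alpha=1/\gamma$. Then $\rho(\langle e,x\rangle>t)=(t/r)^{-\alpha}$ for $t>r$. If $R$ is the image of $\rho$ under $x\mapsto\|x\|$, the density of this marginal at $t>r$ is a constant times
\[
\int_{(t,\infty)}(\varrho^2-t^2)^{d/2-1}\varrho^{1-d}\,R(\dd\varrho).
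\]
This is a fractional integral of order $d/2$ in the variable $-\varrho^2$, so it determines $R$ on $(r,\infty)$. A suitable multiple of $\|x\|^{-d-1-\alpha}\dd x$ has the same marginal, and hence equals $\rho$ on $O$. After a dilation this is case (iii).

\medskip

\textbf{Type (L):} Here $\gamma\le0$, and $M_\Lambda(t)=\nu(\langle e,x\rangle>-t)$ for $t<0$. If $\gamma=0$, then $M_\Lambda(t)=e^{t/\sigma}$. Since $M_\Lambda$ determines $\Lambda$, the measure $\Lambda$ is a multiple of $e^{h/\sigma}\dd h$. If $\gamma<0$, then $M_\Lambda(t)$ is a multiple of $(t-t_1)_+^{-1/\gamma}$, where $t_1=\sigma/\gamma$. So $\Lambda$ vanishes on $(-\infty,t_1)$, which implies $M_\Lambda(t)=O((t-t_1)^{d/2})$ as $t\downarrow t_1$. Hence $\beta:=-1/\gamma-1-d/2\ge-1$. It follows that $\Lambda$ is a multiple of $(h-t_1)_+^\beta\dd h$ if $\beta>-1$, and of $\delta_{t_1}$ if $\beta=-1$. A parabolic similarity brings these measures to the forms (ii) and (i).

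\medskip

\textbf{Convergence of the polytopes:} Let now $\rho$ denote the whole measure in (i), (ii) or (iii), and compose the maps $A_n(u)$ with the normalizations just made. By \eqref{eq:subhalf}, the measures $A_n(u)\mu_n$ converge weakly to $\rho$ on every half-space of $\rho$-mass less than one, uniformly in $u$. For each $s\in\NN$ there is $\Sigma_s\in\Aff$ with $\nor(\Sigma_s)=e$ and $s\,\Sigma_s\rho=\rho$. It is a parabolic dilation in case (i), a shift of the heights in case (ii) and a dilation in case (iii). Thus the maps $\Sigma_sA_{\lfloor n/s\rfloor}(u_n)$ send $n\mu$ to measures which converge to $\rho$ on every half-space of mass less than $s$. Letting $s=s_n\to\infty$ slowly, we obtain maps $A_n$ with $\nor(A_n)=u_n$ for which convergence holds on every half-space of finite mass.

In cases (i) and (ii) this is \eqref{eq:full} with $b=\infty$, and Lemma \ref{lm:skeleton} applies. In case (iii), $A_n\xi_n$ converges in distribution to the Poisson point process outside every ball about the origin. The convex hull of this process almost surely contains the origin in its interior, because every open half-space bounded by a hyperplane through the origin contains a cone of infinite mass from a fixed finite family. So the convex hulls converge as well. \qed

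\section{Proofs of technical lemmas}\label{sec:lemmas}

\paragraph{Proof of Lemma \ref{lm:frames}:}
We call $\mu_n(H_A\cap H_{A'})$ the \textit{overlap} of $A$ and $A'$. Two frames with the same normals have nested half-spaces, so their overlap tends to one.

\textbf{Proof of 1.:} Put $g_n=A_n'A_n^{-1}$ and $\theta_n=(A_n\mu_n)|_{H_0\cap g_n^{-1}H_0}$. Then $\theta_n\le(A_n\mu_n)|_{H_0}$ and $g_n\theta_n\le(A_n'\mu_n)|_{H_0}$. So $(\theta_n)$ is tight, and each weak limit point $\theta$ satisfies $\theta\le\nu$ and $g\theta\le\nu$. In particular $\theta$ is carried by the open set $H^\circ\cap g^{-1}H^\circ$. Testing with functions of compact support in this set shows that $\theta$ is the restriction of $\nu$ to it. In the same way $g\theta$ is the restriction of $\nu$ to $H^\circ\cap gH^\circ$. Hence $g\in\cS$, and
\begin{equation}\label{eq:overlap}
\mu_n(H_{A_n}\cap H_{A_n'})\longrightarrow\nu(H^\circ\cap g^{-1}H^\circ).
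\end{equation}

\textbf{Proof of 2.:} The half-spaces $H^\circ$ and $gH^\circ$ are nested. The smaller one has full mass for one of the probability measures $\nu$ and $g\nu$, and these agree on it. Thus $g\nu=\nu$. Further, $g$ acts on the coordinate $\langle e,x\rangle$ by an increasing affine map which preserves its non-constant law under $\nu$. This map is the identity.

\textbf{Two auxiliary facts:} First, there are $\varepsilon>0$ and a compact set $C\subset\Aff$ such that, for all $n$,
\begin{equation}\label{eq:C}
\Delta_n(A)\le\varepsilon,\quad\Delta_n(A')\le\varepsilon,\quad\mu_n(H_A\cap H_{A'})\ge1-\varepsilon\qquad\Longrightarrow\qquad A'A^{-1}\in C .
\end{equation}
Otherwise there are examples with $\varepsilon=1/j$ in which $g_j=A'A^{-1}$ leaves every compact set. The measures $\theta_j=A(\mu_n|_{H_A\cap H_{A'}})$ then satisfy $\theta_j\to\nu$ and $g_j\theta_j\to\nu$, which contradicts convergence of types.

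Second, write $H_n(u):=H_{A_n(u)}$. There are $\delta_n\to0$ such that every $u\in\SS^d$ has a neighbourhood, depending on $n$, in which
\begin{equation}\label{eq:jump}
\mu_n\big(H_n(u)\,\triangle\,H_n(u')\big)\le\delta_n .
\end{equation}
Indeed, since $\nu(\bd H_0)=0$, there are $\delta_n'\to0$ such that $H_n(u)$ and its interior have $\mu_n$-mass within $\delta_n'$ of one for all $u$. Fix $n$, let $u_j\to u$, and let $t_j$ and $t$ be the offsets of $H_n(u_j)$ and $H_n(u)$. We may assume that $t_j\to t^*\in[-\infty,\infty]$. If $t^*\le t$, each interior point of $H_n(u)$ lies in $H_n(u_j)$ for large $j$. If $t^*>t$, then $\mu_n(H_n(u_j)\setminus H_n(u))\to0$ by dominated convergence. In both cases $\liminf_j\mu_n(H_n(u_j)\cap H_n(u))\ge1-\delta_n'$. This gives \eqref{eq:jump} with $\delta_n=4\delta_n'+1/n$.

\textbf{Proof of 3.:} By \eqref{eq:C} and parts 1 and 2, it suffices to show that the overlap of $A_n$ and $A_n'$ tends to one. Suppose that along a subsequence it is at most $1-2a$, where $0<a<\varepsilon$. For $w$ on the short arc from $e$ to $\nor(A_n'A_n^{-1})$, let $A_n^w$ be the map $A_n(u)$ with $\nor(A_n^wA_n^{-1})=w$. The corresponding $u$ depends continuously on $w$. The overlap of $A_n$ and $A_n^w$ tends to one at the first end of the arc and is at most $1-2a+o(1)$ at the other end. By \eqref{eq:jump} its jumps are at most $\delta_n$. Since the arc is connected, there are $w_n$ on it for which the overlap tends to $1-a$. By \eqref{eq:C}, $A_n^{w_n}A_n^{-1}$ converges along a subsequence to some $g$. We have $g\in\cS$ and $\nor(g)=\lim w_n=e$, so $g\in K$. Now \eqref{eq:overlap} shows that the overlap tends to one, a contradiction.

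\textbf{Proof of 4.:} Let $n$ be large. By \eqref{eq:C} and \eqref{eq:jump}, every $u$ has a neighbourhood in which $A_n(u')\in C\,A_n(u)$. Finitely many of these neighbourhoods cover $\SS^d$. \qed

\paragraph{Proof of Lemma \ref{lm:unique}:}
We adapt the usual proof of the closed subgroup theorem. Suppose that $g_j,g_j'\in\cS$ tend to the identity and have equal normals, but $k_j:=g_j'g_j^{-1}\notin K$. Then $k_j$ lies in the Lie group $P:=\{g\in\Aff\colon\nor(g)=e\}$. Moreover, $k_j\nu=\nu$ on any given compact subset of $H^\circ$ once $j$ is large.

We regard the elements of the Lie algebra of $P$ as affine vector fields. Let $\mathfrak m$ be a linear complement of the Lie algebra of the closed subgroup $K$. For large $j$ we can write $k_j=\exp(W_j)k_j'$ with $k_j'\in K$, $0\ne W_j\in\mathfrak m$ and $W_j\to0$. Along a subsequence $W_j/\|W_j\|\to W\in\mathfrak m\setminus\{0\}$. For $\varphi\in C_c^\infty(H^\circ)$ and large $j$ we have $\int(\varphi\circ\exp(W_j)-\varphi)\,\dd\nu=0$. Dividing by $\|W_j\|$ and passing to the limit gives
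\begin{equation}\label{eq:div}
\int\langle W,\nabla\varphi\rangle\,\dd\nu=0\qquad\text{for all }\varphi\in C_c^\infty(H^\circ).
\end{equation}
Along the flow of $W$ the coordinate $\langle e,x\rangle$ solves an autonomous scalar equation, so it is monotone. Hence, if $\varphi$ has compact support in $H^\circ\cap\exp(tW)H^\circ$, then $\varphi\circ\exp(sW)\in C_c^\infty(H^\circ)$ for all $s$ between $0$ and $t$. By \eqref{eq:div} the integral $\int\varphi\circ\exp(sW)\,\dd\nu$ does not depend on $s$. Thus $\exp(tW)\in\cS\cap P$, and part 2 of Lemma \ref{lm:frames} gives $\exp(tW)\in K$ for all $t$. This contradicts $W\in\mathfrak m\setminus\{0\}$. \qed

\paragraph{Proof of Lemma \ref{lm:quadric}:}
The support function of $F$ is finite on the open set $G\cdot e$, so $F$ contains no line. Let $\cR$ be its recession cone and let
\[
U:=\{u\in\RR^{d+1}\colon\langle u,z\rangle<0\text{ for all }z\in\cR\setminus\{0\}\}
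\]
be the interior of the polar cone of $\cR$. It is also the interior of the domain of the support function. The set $V:=U\cap\SS^d$ is connected.

\textbf{Transitivity:} Fix $0<a<\lambda_{d+1}(F)$. For $u\in V$ let $D(u)$ be the cap of $F$ with normal $u$ and volume $a$. It is a convex body depending continuously on $u$. As $G$ preserves volume, $gD(u)=D(g\cdot u)$. If $g_j\cdot e\to u\in V$, then $g_jD(e)\to D(u)$, so $(g_j)$ is relatively compact and $u\in G\cdot e$. The orbit $G\cdot e$ is thus open and closed in $V$, and hence equal to $V$.

If $\cR=\{0\}$, then $F$ is bounded and $G$ is compact. In suitable coordinates $G$ consists of orthogonal maps. It is transitive on $V=\SS^d$, so $F$ is a ball. From now on let $\cR\ne\{0\}$.

\textbf{The recession cone is a ray:} The linear parts $T$ of the elements of $G$ preserve $\cR$ and its linear hull $E$. Let $E_0\subset E$ be a minimal non-zero invariant subspace. The restrictions of the maps $T$ to $E_0$ form a bounded set, by the following standard argument (compare \cite{CG74}). They span a semisimple algebra, on which the form $\operatorname{tr}(TT')$ is non-degenerate. This algebra has a basis $T_1,\dots,T_k$ of group elements, and $|\operatorname{tr}(TT_i)|\le\dim E_0$ for every $T$ in the group. So we can fix $z_0\in E_0\setminus\{0\}$ with a bounded orbit.

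Consider Vinberg's characteristic function \cite{Vin63},
\[
\chi(u):=\int_{\cR}\exp(\langle u,z\rangle)\,\dd z,\qquad u\in U,
\]
where we integrate with respect to the Lebesgue measure of $E$. It is finite and homogeneous of degree $-\dim E$. Since $|\det T|_E|=1$, we have $\chi(T^\top u)=\chi(u)$. By transitivity every $u\in U$ has the form $\lambda T^\top e$ with $\lambda>0$. Therefore
\[
|\langle u,z_0\rangle|=\lambda\,|\langle e,Tz_0\rangle|\le{\rm const}\cdot\chi(u)^{-1/\dim E}.
\]
A point of $\bd U$ is orthogonal to a ray of $\cR$, so by Fatou's lemma $\chi$ tends to infinity there. Consequently $\bd U\subset z_0^\perp$. Thus $U$ is an open half-space and $\cR$ is a ray.

\textbf{The set is a paraboloid:} Choose coordinates $(v,y)$ in which $\cR$ is the positive $y$-axis. Then $F$ is the epigraph of a convex function $f\colon\RR^d\to\RR\cup\{\infty\}$, and the conjugate function $f^*$ is finite on $\RR^d$. By the assumption on the eigenvalues each $g\in G$ has the form
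\[
g(v,y)=(Sv+a,\ y+\langle q,v\rangle+c),\qquad|\det S|=1 .
\]
The relation $gF=F$ reads $f(Sv+a)=f(v)+\langle q,v\rangle+c$, which gives
\[
f^*(p)=f^*(S^\top p-q)+\langle p,a\rangle-c .
\]
So the Monge-Amp\`ere measure of $f^*$ is invariant under the volume preserving maps $p\mapsto S^\top p-q$. These maps describe the action of $G$ on the normals $(p,-1)$, and hence form a transitive group. The Monge-Amp\`ere measure is therefore a multiple of $\lambda_d$. It is not zero, because the domain of $f$ has interior points. By the J\"orgens-Calabi-Pogorelov theorem $f^*$, and with it $f$, is a quadratic polynomial with a positive definite Hessian. We may assume that $f(v)=\|v\|^2$. Then $S$ is orthogonal and $g[v,h]=[Sv+a,h]$. Transitivity on $\bd F$ follows from transitivity on the normals. \qed

\paragraph{Proof of Lemma \ref{lm:skeleton}:}
By \eqref{eq:cover} there are finite unions $E_1\subset E_2\subset\dots$ of half-spaces $H(w,t)$, $t<b$, such that every set $\bigcup_{\|w\|\le R}H(w,t)$ with $R>0$ and $t<b$ lies in some $E_k$. We have $\rho_\Lambda(\bd E_k)=0$, and $A_n\mu_n\to\rho_\Lambda$ weakly on $E_k$. So the restrictions of $\zeta_n$ to the sets $E_k$ converge jointly in distribution to those of $\eta_\Lambda$. By Skorokhod's theorem we may assume the following almost surely. For each $k$ and all large $n$, the points of $\zeta_n$ in $E_k$ correspond bijectively to the finitely many points of $\eta_\Lambda$ in $E_k$, and converge to them.

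On a given ball the minimal power of $\eta_\Lambda$ is less than some $t<b$. For a suitable $k$ and large $n$, the minimal powers of $\eta_\Lambda$ and $\zeta_n$ on this ball are therefore attained in $E_k$. In the interior of a cell of $\cL(\eta_\Lambda)$ the minimizer is unique. So a compact subset of this interior lies in the interior of the corresponding cell of $\cL(\zeta_n)$ for large $n$.

A simplex of $\cL^*(\eta_\Lambda)$ comes from a half-space $H(w,t)$, $t<b$, which contains exactly $d+1$ points of $\eta_\Lambda$, all on its boundary. The half-spaces through the corresponding points of $\zeta_n$ converge to $H(w,t)$. For large $n$ they lie in a fixed $E_k$ and contain no further point of $\zeta_n$. So the simplex is the limit of simplices of $\cL^*(\zeta_n)$.

In both cases each compact subset of an open limit cell eventually lies in an open approximating cell, and different limit cells have different approximating cells. Hence a compact set which misses the limit skeleton eventually misses the approximating skeleton. An open ball which meets the limit skeleton meets two open limit cells, so it eventually meets the approximating skeleton. This is convergence in the Fell topology. \qed

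\begin{thebibliography}{99}\small

\bibitem{BE07} G. Balkema and P. Embrechts. \textit{High Risk Scenarios and Extremes: A Geometric Approach}. European Mathematical Society, Z\"urich, 2007.

\bibitem{BdH74} A. A. Balkema and L. de Haan. Residual life time at great age. \textit{Ann. Probab.} 2 (1974).

\bibitem{Bil66} P. Billingsley. Convergence of types in $k$-space. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 5 (1966).

\bibitem{CL03} L. Caffarelli and Y. Y. Li. An extension to a theorem of J\"orgens, Calabi, and Pogorelov. \textit{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{CSY13} P. Calka, T. Schreiber and J. E. Yukich. Brownian limits, local limits and variance asymptotics for convex hulls in the ball. \textit{Ann. Probab.} 41 (2013).

\bibitem{CY14} P. Calka and J. E. Yukich. Variance asymptotics for random polytopes in smooth convex bodies. \textit{Probab. Theory Related Fields} 158 (2014).

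\bibitem{CY15} P. Calka and J. E. Yukich. Variance asymptotics and scaling limits for Gaussian polytopes. \textit{Probab. Theory Related Fields} 163 (2015).

\bibitem{CY17} P. Calka and J. E. Yukich. Variance asymptotics and scaling limits for random polytopes. \textit{Adv. Math.} 304 (2017).

\bibitem{CG74} J.-P. Conze and Y. Guivarc'h. Remarques sur la distalit\'e dans les espaces vectoriels. \textit{C. R. Acad. Sci. Paris S\'er. A} 278 (1974).

\bibitem{CLT15} D. Cooper, D. D. Long and S. Tillmann. On convex projective manifolds and cusps. \textit{Adv. Math.} 277 (2015).

\bibitem{DMR87} R. Davis, E. Mulrow and S. Resnick. The convex hull of a random sample in $\RR^2$. \textit{Comm. Statist. Stochastic Models} 3 (1987).

\bibitem{GKT1} A. Gusakova, Z. Kabluchko and C. Th\"ale. The $\beta$-Delaunay tessellation: description of the model and geometry of typical cells. \textit{Adv. in Appl. Probab.} 54 (2022).

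\bibitem{GKT2} A. Gusakova, Z. Kabluchko and C. Th\"ale. The $\beta$-Delaunay tessellation II: the Gaussian limit tessellation. \textit{Electron. J. Probab.} 27 (2022).

\bibitem{GW24} A. Gusakova and M. in Wolde-L\"ubke. Poisson-Laguerre tessellations. arXiv:2407.01116.

\bibitem{GW26} A. Gusakova and M. in Wolde-L\"ubke. Limits of Poisson-Laguerre tessellations. arXiv:2602.06906.

\bibitem{KMTT19} Z. Kabluchko, A. Marynych, D. Temesvari and C. Th\"ale. Cones generated by random points on half-spheres and convex hulls of Poisson point processes. \textit{Probab. Theory Related Fields} 175 (2019).

\bibitem{LZ08} C. Lautensack and S. Zuyev. Random Laguerre tessellations. \textit{Adv. in Appl. Probab.} 40 (2008).

\bibitem{Pic75} J. Pickands. Statistical inference using extreme order statistics. \textit{Ann. Statist.} 3 (1975).

\bibitem{Sch93} M. Schlottmann. Periodic and quasi-periodic Laguerre tilings. \textit{Internat. J. Modern Phys. B} 7 (1993).

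\bibitem{SY08} T. Schreiber and J. E. Yukich. Variance asymptotics and central limit theorems for generalized growth processes with applications to convex hulls and maximal points. \textit{Ann. Probab.} 36 (2008).

\bibitem{Sin60} I. M. Singer. Infinitesimally homogeneous spaces. \textit{Comm. Pure Appl. Math.} 13 (1960).

\bibitem{Vin63} E. B. Vinberg. The theory of convex homogeneous cones. \textit{Trans. Moscow Math. Soc.} 12 (1963).

\end{thebibliography}

\end{document}
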